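\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ldeg}{ldeg}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\KC}{\mathcal C}
\newcommand{\KB}{\overline{\mathcal C}}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Localization in Every Codimension]{Localization in Every Codimension and the Ring of Vertical Divisors on Products of Semi-stable Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolb's localization formula computes degrees of products of vertical divisors on the Gross--Schoen model of a product of $d$ semi-stable curves. We lift it to a formula for cycle classes in every codimension and decide when the local terms are invariants of the class. For the self-product of a curve with generic special fibre this happens exactly up to codimension $g+1$, where $g$ is the least genus of a component with two or more nodes. Thus Kolb's relations are complete precisely for $d\le g$. One further family of quadratic relations gives a presentation of the ring of vertical divisors modulo algebraic equivalence, for all curves and all $d$. With rational coefficients we also present the ring modulo rational equivalence, for independent generic factors and for all curves with residue field $\overline{\F}_q$. In the last case we compute its Hilbert series.
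\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complete discrete valuation ring $R$ whose residue field $k$ is algebraically closed, and proper regular strict semi-stable curves $X_1,\dots,X_d$ over $R$. We assume that the dual graph $G_i$ of the special fibre $X_{i,s}$ is connected, has at least one edge and has no multiple edges, and we order its vertices. Let $W$ be the Gross--Schoen desingularization \cite{GS,Ko} of $X_1\times_R\dots\times_RX_d$. The components $C_w$ of $W_s$ correspond to the vertices $w=(w_1,\dots,w_d)$ of the triangulated product $\Gamma=G_1\times\dots\times G_d$. Their $p$-fold intersection products span a subgroup
\[
\V^p(W)\subseteq \CH^p_{W_s}(W)=\CH_{d+1-p}(W_s).
\]
Our subject is the ring $\V(W)=\bigoplus_{p\ge1}\V^p(W)$. For this ring and its combinatorial models we only consider positive degrees.

The case $d=1$ shows what is at stake. Two adjacent components intersect in a node. All nodes have degree one, but their classes in $\CH_0(X_{1,s})$ depend on the curve. They coincide if every component is rational, and they can be linearly independent if the components have positive genus.

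For a vertex $u$ of $G_i$ put $H_{i,u}=\sum_{w_i=u}C_w$, and for a set $\sigma$ of vertices of $\Gamma$ put $C_\sigma=\prod_{w\in\sigma}C_w$. Kolb \cite{Ko} defines the combinatorial Chow ring $\KC(\Gamma)$ by the generators $C_w$ and the relations
\begin{align}
C_\sigma&=0&&\text{if $\sigma$ is not a simplex},\tag{R1}\\
C_w\textstyle\sum_{w'}C_{w'}&=0,\tag{R2}\\
C_wC_{w'}H_{i,w_i}&=0&&\text{if }w_i\ne w'_i.\tag{R3}
\end{align}
There is a surjection $\varphi\colon\KC(\Gamma)\to\V(W)$, with graded pieces $\varphi^p$. Extending Zhang's work for $d=2$ \cite{Zh}, Kolb proves for self-products and $\alpha\in\KC^{d+1}(\Gamma)$ that
\begin{equation}\label{kolb}
\ldeg_W(\alpha)=\sum_\gamma\ldeg_M(i_\gamma^*\alpha).
\end{equation}
Here $\gamma$ runs over the $d$-cubes of $\Gamma$, $i_\gamma^*$ is restriction to $\gamma$, and $M$ is the model attached to a single cube. Amini \cite{Am} allows distinct factors. He determines the additive structure of $\KC(\Gamma)$, localizes this formal ring to cubes, computes the degrees of monomials and proves Kolb's vanishing conjecture. These results describe the source of $\varphi$ and the intersection numbers. They leave open the kernel of $\varphi$, and hence the ring $\V(W)$.

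We first extend \eqref{kolb} from numbers to classes. A cube $c$ of $\Gamma$, of any positive dimension, has a set of directions $J(c)\subseteq\{1,\dots,d\}$. Let $P_{J(c)}$ be the permutohedral variety on this set (Appendix~\ref{app}). Its strata correspond to the simplices $\sigma$ meeting the interior of $c$. Let $\cl_c$ send the class of such a stratum to $\varphi(C_\sigma)$.

\begin{thm}\label{A}
Let $p\ge2$. The maps $\lambda_c\colon\KC^p(\Gamma)\to\CH^{p-2}(P_{J(c)})$, given by restriction to $c$ followed by the closed formula \eqref{closed}, satisfy
\[
\varphi(\alpha)=\sum_{\dim c\ge1}\cl_c\big(\lambda_c(\alpha)\big)\qquad\text{in }\CH^p_{W_s}(W).
\]
They identify $\KC^p(\Gamma)$ with the free abelian group $\bigoplus_c\CH^{p-2}(P_{J(c)})$.
\end{thm}

Taking degrees for $p=d+1$ gives \eqref{kolb}. The existence of such a decomposition can also be read off from \cite[Thm.~1.5]{Am}, and the top degree case of \eqref{closed} corresponds to \cite[Thm.~1.6]{Am}.

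The main question is whether the class $\varphi(\alpha)$ determines each of its local terms, that is, whether $\varphi^p$ is injective. Write $X_v$ for the component belonging to a vertex $v$ of some $G_i$, $g_v$ for its genus, and $E(v)$ for the set of nodes on it. Call $v$ \emph{inner} if $|E(v)|\ge2$. A \emph{node tuple} is a point of a product all of whose coordinates are nodes.

\begin{defn}
The tuple $(X_1,\dots,X_d)$ is \emph{generic} if the pointed curves $(X_v,E(v))$, for $v$ in the disjoint union of the $G_i$, lie over the generic point of $\prod_v\mathcal M_{g_v,|E(v)|}$ over the prime field. Rational components with at most two nodes are omitted here. The case $d=1$ defines a generic curve $X$.
\end{defn}

If $k$ has infinite transcendence degree, generic tuples exist with any prescribed graphs and genera, since nodal curves can be smoothed over $R$ with regular total space.

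\begin{thm}\label{B}\leavevmode
\begin{enumerate}[(i)]
\item For arbitrary curves, $\varphi$ is injective if and only if the node tuples are linearly independent in $\CH_0(X_{1,s}\times\dots\times X_{d,s})$.
\item Let $X_1=\dots=X_d=X$ and $g=\min\{g_v\mid v\text{ inner}\}$, with $\min\emptyset=\infty$. Then $\varphi^p$ is not injective for $g+2\le p\le d+1$.
\item If in (ii) the curve $X$ is generic, then $\varphi^p$ is injective for all $p\le g+1$ and all $d$. In particular $\varphi$ is an isomorphism if and only if $d\le g$.
\end{enumerate}
\end{thm}

To describe missing relations, let $\KB(\Gamma)$ be the quotient of $\KC(\Gamma)$ by
\begin{equation}
C_w(H_{i,u}-H_{i,u'})=0\qquad\text{for neighbours $u,u'$ of $w_i$ in $G_i$}.\tag{R4}
\end{equation}

\begin{thm}\label{C}
The following holds for every $d$.
\begin{enumerate}[(i)]
\item For arbitrary curves, $\varphi$ identifies $\KB(\Gamma)$ with $\V(W)$ modulo algebraic equivalence on $W_s$.
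\item If all $X_v$ are rational, then $\KB(\Gamma)\cong\V(W)=\CH_{W_s}(W)$.
\item If $k$ is the algebraic closure of a finite field, then $\KB(\Gamma)_\Q\cong\V(W)_\Q$.
\item If $(X_1,\dots,X_d)$ is generic, then $\ker\varphi_\Q$ is generated by those relations (R4) for which $X_{w_i}$ is rational. The map $\varphi$ is an isomorphism if and only if every inner vertex has positive genus.
\end{enumerate}
\end{thm}

Case (iii) covers the finite places of global fields. In Section~\ref{ranks} we compute, for self-products, the ranks of $\KB(\Gamma)$ and of the intersection pairing. Theorem~\ref{C} rests on Theorem~\ref{pres}, an integral presentation of the whole group $\CH_{W_s}(W)$ for arbitrary curves, in terms of the Chow rings of products of the $X_v$.

For generic self-products with components of positive genus we do not find generators of $\ker\varphi^p$ in the range $p\ge g+2$. That problem leads to relations on high powers of a generic pointed curve; compare \cite[\S3]{zero} for the open problem of listing tautological relations on such powers.

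To the best of our recollection, the expectation that $\varphi$ is injective for sufficiently general factors is Amini's. Several tools are borrowed. Relations between strata are obtained from higher Chow groups as in \cite{To,BS}. We detect zero-cycles by the Frobenius form of the argument of Mumford and Bloch, as in \cite{Es}; see \cite{Ke} for non-vanishing of exterior products over $\mathbb C$. The relation behind Theorem~\ref{B}(ii) is the known nilpotence of zero-cycles of degree zero on a curve \cite{Bl1,Vv,Vo}.

\section{Cells and Strata}

A \emph{cell} (or cube) of $\Gamma$ is a tuple $c=(c_1,\dots,c_d)$ in which $c_i$ is a vertex or an edge of $G_i$. The set $J(c)$ consists of those $i$ for which $c_i$ is an edge. We identify edges with nodes. In $Y=\prod_iX_{i,s}$ let $Y_c$ be the product of the nodes $c_i$ for $i\in J(c)$ and the curves $X_{c_i}$ for $i\notin J(c)$. Write $c\prec c'$ if $c'$ arises from $c$ by replacing one vertex by an edge containing it. Then $\iota\colon Y_{c'}\to Y_c$ is the inclusion of a divisor. Let $Y_c^\circ$ be the complement of all these divisors.

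We label a vertex of $c$ by the set $a\subseteq J(c)$ of coordinates in which it is the larger endpoint. Put $\eps_i(a)=1$ for $i\in a$ and $\eps_i(a)=0$ otherwise. A \emph{simplex} $\sigma$ is a non-empty chain of vertices of a cell. In the smallest cell $c(\sigma)$ containing it, it has the form
\[
\emptyset=a_0\subsetneq a_1\subsetneq\dots\subsetneq a_r=J(c(\sigma)).
\]
The sets $B_l=a_l\setminus a_{l-1}$ are its \emph{blocks}. A sum involving $\sigma\cup w$ always runs over vertices $w\notin\sigma$ for which $\sigma\cup\{w\}$ is a simplex. When we write $\sigma\cup a$, the vertex is moreover taken in $c(\sigma)$.

Let $\pi\colon W_s\to Y$ be the projection. Near $Y_c^\circ$, the modification $W\to\prod X_i$ is a smooth base change of the toric modification defined by the standard triangulation of a cube. Charts are given in \cite[\S3.2]{Ko}; the computation is local and applies to distinct factors as well. We record what it gives.

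\begin{enumerate}
\item[(W1)] The stratum $W_\sigma=\bigcap_{w\in\sigma}C_w$ is a smooth projective variety of class $\varphi(C_\sigma)$, and maps onto $Y_{c(\sigma)}$. The pull-back to $W$ of the divisor $X_u\subset X_i$ is $H_{i,u}$.
\item[(W2)] Let $c=c(\sigma)$. For $i\in J(c)$ let $x_i$ be a local equation of the larger component at the node $c_i$. The complement $W_\sigma^\circ$ of the smaller strata is the product of $Y_c^\circ$ and a split torus. The characters of the torus are generated by the $x_i/x_j$ with $i,j$ in a common block. The divisor of $x_i/x_j$ on $W_\sigma$ is $\sum_a(\eps_i(a)-\eps_j(a))W_{\sigma\cup a}$.
\item[(W3)] Where the coordinates outside a set $J$ are not nodes, $W$ is the product of the model $W^J$ of $(X_i)_{i\in J}$ with the remaining factors.
\item[(W4)] If $\gamma$ is a $d$-cell, the fibre $P_\gamma=\pi^{-1}(Y_\gamma)$ is $P_{\{1,\dots,d\}}$, and its strata are the $W_\sigma$ with $c(\sigma)=\gamma$. The class of $C_w$ restricts to the class $D_a$ of Appendix~\ref{app} if $w$ is the vertex $a$ of $\gamma$. If $w\notin\gamma$, then $C_w$ misses $P_\gamma$.
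\end{enumerate}

Part (iii) of the next lemma is Kolb's moving lemma.

\begin{lem}\label{basic}
Let $\sigma$ be a simplex. In $\KC(\Gamma)$ we have:
\begin{enumerate}[(i)]
\item $C_\sigma H_{i,u}=0$ for all $i\in J(c(\sigma))$ and all $u$;
\item $\sum_a(\eps_i(a)-\eps_j(a))C_{\sigma\cup a}=0$ if $i,j$ lie in one block;
\item the monomials $C_\tau$, for $\tau$ a simplex, span $\KC(\Gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from (R3) if $u$ is an endpoint of $c(\sigma)_i$, and from (R1) otherwise. Let $u_i$ be the larger endpoint. Expanding $C_\sigma(H_{i,u_i}-H_{j,u_j})=0$ gives (ii).

For $i\in B_l$, the equation $C_\sigma H_{i,u_i}=0$ puts $C_\sigma(C_{a_l}+\dots+C_{a_r})$ in the span of the $C_\tau$. For $l=0$ the same follows from (R2). Taking differences, every $C_\sigma C_{a_l}$ lies in this span. So the span is an ideal containing the generators.
\end{proof}

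\section{Localization of Cycle Classes}

Let $J$ be a non-empty finite set. Let $\KC(I^J)$ be the ring of a single cube, with generators $C_a$ for $a\subseteq J$. Adjoin two elements to form $\hat J=J\sqcup\{0,\infty\}$, and let $f\colon P_{\hat J}\to P_J$ be the forgetful map.

\begin{prop}\label{local}
The rule $C_a\mapsto D_{a\cup0}$ defines a ring homomorphism $\mu\colon\KC(I^J)\to\CH^*(P_{\hat J})$. Put $\lambda_J=f_*\mu$. Let $a_0\subsetneq\dots\subsetneq a_r$ be any chain of subsets of $J$, and put $B_0=a_0$, $B_l=a_l\setminus a_{l-1}$ and $B_{r+1}=J\setminus a_r$. Then for $m_0,\dots,m_r\ge1$,
\begin{equation}\label{closed}
\lambda_J\big(C_{a_0}^{m_0}\cdots C_{a_r}^{m_r}\big)
=\Big(\partial_0\partial_\infty\prod_{l=0}^r(-\psi_l^+-\psi_{l+1}^-)^{m_l-1}\Big)\cap\big[P(B_0|\cdots|B_{r+1})\big].
\end{equation}
Here empty blocks are omitted, and $\psi_l^\pm$ lives on the factor $P_{B_l}$. The operator $\partial_0$ acts on formal polynomials $Q(x)$ in $x=\psi_0^+$. It gives $Q(0)$ if $B_0=\emptyset$, and $(Q(x)-Q(0))/x$ otherwise. The operator $\partial_\infty$ is defined in the same way from $\psi_{r+1}^-$ and $B_{r+1}$.
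\end{prop}

\begin{proof}
Relation (R1) is clearly preserved. By \eqref{lin},
\[
\sum_aD_{a\cup0}=\sum_{\infty\in S,\ 0\notin S}D_S .
\]
Each $S$ on the right is incomparable with every $b\cup0$, which gives (R2). If $a\subset b$ and $i\in b\setminus a$, then
\[
D_{a\cup0}D_{b\cup0}\sum_{a'\ni i}D_{a'\cup0}
=D_{a\cup0}D_{b\cup0}\sum_{i\in S,\ \infty\notin S}D_S
=D_{a\cup0}D_{b\cup0}\sum_{\infty\in S,\ i\notin S}D_S=0.
\]
The sets added in the first step are incomparable with $a\cup0$, and those in the last sum are incomparable with $b\cup0$. Together with (R2) this gives (R3).

By \eqref{normal}, $\mu$ sends the monomial to $\prod_l(-\psi_l^+-\psi_{l+1}^-)^{m_l-1}$ on the stratum $P(B_0\cup0|B_1|\cdots|B_r|B_{r+1}\cup\infty)$. On this stratum $f$ forgets $0$ in the first factor and $\infty$ in the last. If $B_0$ is empty, the first factor is a point and $\psi_0^+=0$. Otherwise \eqref{string} applies. The last factor is treated in the same way.
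\end{proof}

For a cell $c$ of positive dimension, let $i_c^*\colon\KC(\Gamma)\to\KC(I^{J(c)})$ kill the $C_w$ with $w\notin c$, and put $\lambda_c=\lambda_{J(c)}\circ i_c^*$.

\begin{proof}[Proof of Theorem~\ref{A}]
Let $s_c$ send $[P(B_1|\cdots|B_r)]$ to $C_\sigma$, where $\sigma$ is the simplex with $c(\sigma)=c$ and these blocks. The defining relations between strata of $P_{J(c)}$ go to the relations of Lemma~\ref{basic}(ii). Hence $s_c\colon\CH^{p-2}(P_{J(c)})\to\KC^p(\Gamma)$ and $\cl_c=\varphi s_c$ are well defined.

By \eqref{closed}, $\lambda_c(C_\sigma)$ is the stratum belonging to $\sigma$ if $c=c(\sigma)$. Otherwise it is zero: either $i_c^*C_\sigma=0$, or one of $B_0,B_{r+1}$ is non-empty and $\partial_0\partial_\infty1=0$. Thus $\lambda_cs_{c'}$ is the identity for $c=c'$ and zero for $c\ne c'$. The images of the $s_c$ span $\KC^p(\Gamma)$ by Lemma~\ref{basic}(iii). So $(\lambda_c)_c$ and $\sum_cs_c$ are inverse isomorphisms. Now apply $\varphi$ to $\alpha=\sum_cs_c\lambda_c(\alpha)$.
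\end{proof}

\section{The Chow Groups of the Special Fibre}

\subsection{Generators and Relations}
For $z\in\CH^*(Y_{c(\sigma)})$, let $[\sigma,z]$ denote $z$ placed in the summand $\sigma$ of $\bigoplus_\sigma\CH^*(Y_{c(\sigma)})$.

\begin{thm}\label{pres}
For arbitrary curves, the map $[\sigma,z]\mapsto\pi^*z\cap[W_\sigma]$ identifies $\CH_*(W_s)$ with the quotient of this direct sum by the relations
\begin{align}
\sum_a(\eps_i(a)-\eps_j(a))\,[\sigma\cup a,z]&=0,\label{relA}\\
[\sigma,\iota_*z']&=\sum_{w_i=u}\big[\sigma\cup w,\ z'|_{Y_{c(\sigma\cup w)}}\big].\label{relB}
\end{align}
In \eqref{relA}, $i$ and $j$ lie in one block of $\sigma$. In \eqref{relB}, the cell $c'$ arises from $c=c(\sigma)$ by replacing a vertex $c_i$ by an edge $\{c_i,u\}$, and $z'\in\CH^*(Y_{c'})$.
\end{thm}

\begin{proof}
Relation \eqref{relA} holds by (W2). For \eqref{relB}, let $\tilde z$ be the pull-back of $z'$ under the projection $Y_c\to Y_{c'}$. Then $\iota_*z'=\tilde z\cdot[Y_{c'}]$. By (W1), the divisor $Y_{c'}$ pulls back to $\sum_{w_i=u}W_{\sigma\cup w}$ on $W_\sigma$. This proves \eqref{relB}. It also shows that the right-hand side is the pull-back of $z'$ as a class with support in $Y_{c'}$.

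For a closed union of strata $Z$, let $G(Z)$ be the group given by the generators and relations belonging to those $\sigma$ with $W_\sigma\subseteq Z$. We prove $G(Z)\cong\CH_*(Z)$ by adding one stratum at a time, in order of increasing dimension. Suppose this is known for $Z$. Let $Z'=Z\cup W_\sigma$, where $\Delta=Z\cap W_\sigma$ is the complement of $W^\circ_\sigma$, and put $c=c(\sigma)$.

By (W2) we have $\CH^*(W_\sigma^\circ)=\CH^*(Y_c^\circ)$, so $G(Z')\to\CH_*(Z')$ is onto. Let $y+[\sigma,z]$ lie in its kernel, with $y\in G(Z)$. Then $z$ vanishes on $Y_c^\circ$, so it is a sum of classes $\iota_*z'$. By \eqref{relB} we may assume $z=0$. By \cite[Ex.~1.8.1]{Fu}, $y$ then comes from
\[
K=\ker\big(\CH_*(\Delta)\to\CH_*(W_\sigma)\big).
\]
It remains to show that $K$ maps to zero in $G(Z')$.

We use motivic cohomology with supports for smooth $k$-varieties \cite{Bl2,MVW}. Its long exact sequence is compatible with pull-back. It shows that $K$ is generated by the boundaries of classes in the groups $H^{2q-1}(W^\circ_\sigma,\Z(q))$. For smooth $V$ one has
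\[
H^n(V\times\mathbb G_m,\Z(q))=H^n(V,\Z(q))\oplus H^{n-1}(V,\Z(q-1)),
\]
and $H^n(V,\Z(q))=0$ for $n>2q$. By (W2), the group $H^{2q-1}(W^\circ_\sigma,\Z(q))$ is therefore generated by two kinds of classes.

The first kind is $\{x_i/x_j\}\cup\pi^*z$ with $z\in\CH^{q-1}(Y_c)$. Up to sign, its boundary is the left-hand side of \eqref{relA}.

The second kind is $\pi^*\eta$ with $\eta\in H^{2q-1}(Y_c^\circ,\Z(q))$. The boundary of $\eta$ can be written as $\sum_{c\prec c'}z_{c'}$, with $z_{c'}\in\CH^*(Y_{c'})$ and $\sum\iota_*z_{c'}=0$ on $Y_c$. By the first paragraph, the boundary of $\pi^*\eta$ is the sum of the right-hand sides of \eqref{relB} for the $z_{c'}$. In $G(Z')$ this equals $[\sigma,\sum\iota_*z_{c'}]=0$.
\end{proof}

\subsection{Retractions}
Let $U$ be a set of vertices of the disjoint union of the $G_i$. Let $\KC_U$ be the quotient of $\KC(\Gamma)$ by the relations (R4) with $w_i\in U$.

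For a vertex $v\notin U$ let $T^1(v)$ be the free abelian group on $E(v)$. For $v\in U$ let it be the quotient $\Z$ in which all these nodes are identified. Put $T(v)=\Z\oplus T^1(v)$, put $T(e)=\Z$ for an edge, and let $T(c)=\bigotimes_iT(c_i)$. For $e\in E(v)$ define $\iota_*\colon T(e)\to T(v)$ by $1\mapsto e$, and let $\iota^*\colon T(v)\to T(e)$ be the first projection. These induce maps between $T(c)$ and $T(c')$ for $c\prec c'$.

\begin{defn}
A \emph{$U$-retraction} with coefficients in a ring $A$ is a family of additive maps $\rho_c\colon\CH^*(Y_c)\to T(c)\otimes A$ which satisfy $\rho_c(1)=1$ and commute with all $\iota_*$ and $\iota^*$.
\end{defn}

This notion involves only the pointed curves $(X_v,E(v))$, and makes sense over any field.

\begin{lem}\label{theta}
If a $U$-retraction exists, the natural map $\KC(\Gamma)\to\KC_U\otimes A$ equals $\theta\varphi$ for an additive map $\theta\colon\CH_*(W_s)\to\KC_U\otimes A$.
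\end{lem}

\begin{proof}
To $t\in T(c)\otimes A$ attach a polynomial $\tilde t$ as follows: write $t$ in tensor monomials, and replace an edge $\{c_i,u\}$ in the $i$-th place by $H_{i,u}$. If $c=c(\sigma)$, then $C_\sigma\tilde t\in\KC_U\otimes A$ is well defined by (R4). Put
\[
\theta[\sigma,z]=C_\sigma\,\widetilde{\rho_c(z)}.
\]
This respects \eqref{relA} by Lemma~\ref{basic}(ii). With $t=\rho_{c'}(z')$, the left-hand side of \eqref{relB} goes to
\[
C_\sigma H_{i,u}\,\tilde t=\sum_{w_i=u}C_{\sigma\cup w}\,\tilde t .
\]
By Lemma~\ref{basic}(i), we may replace $t$ in each term by its restriction to $T(c(\sigma\cup w))\otimes A$. The result is the image of the right-hand side. So $\theta$ is defined on $\CH_*(W_s)$ by Theorem~\ref{pres}. Finally $\theta\varphi(C_\sigma)=\theta[\sigma,1]=C_\sigma$, and the $C_\sigma$ span.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(i)--(iii)]
Let $U$ consist of all vertices. Let $S$ be the complement of $J(c)$, so that $T(c)=\Z[h_i\mid i\in S]/(h_i^2)$. Write $h_i$ also for the pull-back to $Y_c$ of a point of the $i$-th factor, and put
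\[
\rho_c(z)=\sum_{K\subseteq S}\deg\Big(z\prod_{i\in S\setminus K}h_i\Big)\prod_{i\in K}h_i .
\]
By the projection formula this is a $U$-retraction over $\Z$. Lemma~\ref{theta} gives $\theta\colon\CH_*(W_s)\to\KB(\Gamma)$ such that $\theta\varphi$ is the quotient map. Algebraically trivial classes form a divisible group \cite[Ex.~19.1.2]{Fu}, while $\KB(\Gamma)$ is finitely generated. So $\theta$ kills them. Hence if $\varphi(\alpha)$ is algebraically trivial, then $\alpha$ lies in the ideal generated by (R4).

Conversely, by (W1) the map $\varphi$ sends the left-hand side of (R4) to the pull-back to $C_w$ of a difference of two points of $X_{w_i}$. This difference is always algebraically trivial. It is zero if $X_{w_i}$ is rational, and it is torsion if $k$ is algebraic over a finite field. This proves the three isomorphisms.

If all components are rational, each $\CH^*(Y_c)$ is spanned by the classes of the $Y_{c'}\subseteq Y_c$. Theorem~\ref{pres} and \eqref{relB} then show that the $[W_\sigma]$ span $\CH_*(W_s)$.
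\end{proof}

\section{Generic Curves}

\subsection{Specialization}\label{spec}
We use two standard facts.

First, let $F\subseteq F'$ be fields. Base change $\CH_*(Z)_\Q\to\CH_*(Z_{F'})_\Q$ has a left inverse which commutes with proper push-forward and with pull-back along regular embeddings defined over $F$. To construct it, choose a transcendence basis. A purely transcendental extension does not change Chow groups, and for finite extensions one takes the push-forward divided by the degree. So neither linear independence of classes, nor the existence of a retraction with coefficients in a field of characteristic zero, is affected by extending the ground field.

Second, $\overline{\mathcal M}_{g,n}$ is smooth over $\Z$ with irreducible fibres \cite{DM,Kn}. Take a generic collection of pointed curves, and any collection of stable pointed curves of the same types. If $\operatorname{char}k>0$, assume that the second collection has the same characteristic. Then, up to field extensions, the two are the generic and the special fibre of a family over a discrete valuation ring. For the types $(0,1)$ and $(0,2)$ we use constant families. Specialization of Chow groups \cite[\S20.3]{Fu} carries relations between sections of the family to relations between their special points. In smooth families it commutes with $\iota_*$ and $\iota^*$.

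\subsection{Independent Factors}

\begin{prop}\label{retr}
Suppose that the pointed curves $(X_v,E(v))$ of all $d$ factors together are generic. Let $U$ be the set of vertices of genus zero. Then there is a $U$-retraction with coefficients in $L=\overline\Q_\ell$, for some prime $\ell$.
\end{prop}

\begin{proof}
Choose a large finite field $\F_q$, of the characteristic of $k$ if that is positive, and ordinary curves $X_v^0$ of genus $g_v$ over it \cite{Mi}. We work over $\overline\F_q$. Put
\[
\mathcal B_i=\prod_{v\in G_i}(X_v^0)^{E(v)},\qquad \mathcal B=\prod_i\mathcal B_i,
\]
and let $F$ be the function field of $\mathcal B$. The coordinates of $\mathcal B$ mark the curves $X^0_v$ over $F$. By \S\ref{spec} it suffices to treat these pointed curves. Then $Y_c$ is the generic fibre of $\mathcal B\times Y_c^0\to\mathcal B$, where $Y_c^0=\prod_iX^0_{c_i}$ and $X_e^0$ is a point for an edge $e$.

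Let $H^*$ be cohomology with coefficients in $L$, where $\ell\nmid q$, and trivialize Tate twists when taking cycle classes. Fix a place of $\overline\Q\subset L$ dividing $q$. Let $N\subset H^*(\mathcal B)$ be the sum of the generalized Frobenius eigenspaces whose eigenvalues are not units at this place. It does not change if $\F_q$ is enlarged. On a smooth projective variety all eigenvalues are algebraic integers \cite{De}. Hence $N$ is a graded ideal, and
\[
Q:=H^*(\mathcal B)/N=\bigotimes_iQ_i,
\]
where $Q_i$ is defined in the same way from $\mathcal B_i$. We have $Q_i^0=L$.

Let a subvariety of $\mathcal B\times Y_c^0$ have image $D\subset\mathcal B$ of codimension $s\ge1$. Choose a smooth projective alteration $D'\to D$ \cite{dJ}. A multiple of the subvariety is the push-forward of a cycle on $D'\times Y_c^0$. After enlarging $\F_q$ we may assume that $D'\to\mathcal B$ is defined over it. The image of the Gysin map $H^{*-2s}(D')(-s)\to H^*(\mathcal B)$ lies in $N$, because its eigenvalues are divisible by $q^s$. So the class of the subvariety lies in $N\otimes H^*(Y_c^0)$. Taking closures of cycles therefore gives a well-defined map
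\begin{equation}\label{real}
\CH^*(Y_c)\longrightarrow Q\otimes H^*(Y_c^0)=\bigotimes_iM(c_i),\qquad M(c_i):=Q_i\otimes H^*(X^0_{c_i}).
\end{equation}

A node $e\in E(v)$ extends to a section $\mathcal B_i\to\mathcal B_i\times X_v^0$. Pull-back and push-forward along it are $H^*(\mathcal B_i)$-linear. They induce maps $\iota^*\colon M(v)\to M(e)$ of degree $0$ and $\iota_*\colon M(e)\to M(v)$ of degree $2$, and these are compatible with \eqref{real}. The class $[e]=\iota_*1$ is the image of the class of the diagonal of $X_v^0$, so
\[
[e]=1\otimes[\mathrm{pt}]+\delta_e,\qquad\delta_e\in Q_i^1\otimes H^1(X_v^0).
\]
If $g_v=0$, then all $[e]$ are equal. If $g_v>0$, Frobenius has a unit eigenvalue on $H^1(X_v^0)$, so $\delta_e\neq0$. The $\delta_e$ lie in the summands given by different coordinates of $\mathcal B_i$. In this case the $[e]$ are thus linearly independent.

We can therefore choose a linear map $r_v\colon M(v)\to T(v)\otimes L$ which sends $1$ to $1$, maps degree $2$ into $T^1(v)\otimes L$ with $[e]\mapsto e$, and kills all other degrees. Let $r_e\colon M(e)\to L$ be the projection to degree zero. For reasons of degree, $r_e\iota^*=\iota^*r_v$ and $r_v\iota_*=\iota_*r_e$. The composite of \eqref{real} with $\bigotimes_ir_{c_i}$ is the required $\rho_c$.
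\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(iv)]
With $U$ as above, $\varphi$ factors through $\KC_U$. By Proposition~\ref{retr} and Lemma~\ref{theta}, the induced map is injective after tensoring with $\Q$.

If no inner vertex lies in $U$, then $\KC_U=\KC(\Gamma)$. This group is torsion free, so $\varphi$ is injective. Otherwise there is a relation (R4) with $w_i\in U$ and $u\ne u'$. It is a non-trivial combination of the $C_\sigma$ with $|\sigma|=2$, and these form a basis of $\KC^2(\Gamma)$ by Theorem~\ref{A}.
\end{proof}

\subsection{Zero-cycles on Self-products}
The factors of a self-product are not independent. We restore independence by degenerating the curve so that each factor receives its own elliptic curve.

\begin{prop}\label{indep}
Let $X$ be generic. Let each of $Z_1,\dots,Z_m$ be either $X_s$ or a component of $X_s$. Suppose that for every inner $v$ the curve $X_v$ is contained in at most $g_v$ of the $Z_i$. Then the tuples of nodes of $X_s$ lying in $Z_1\times\dots\times Z_m$ are linearly independent in $\CH_0(Z_1\times\dots\times Z_m)$.
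\end{prop}

\begin{proof}
Let $(\mathcal E_i,y_i,z_i)_{i\le m}$ be a geometric generic point of $(\mathcal M_{1,2})^m$ in the characteristic of $k$. The $2^m$ points of $\prod_i\{y_i,z_i\}$ are independent in $\CH_0(\prod_i\mathcal E_i)$. To see this, attach rational tails at $y_i$ and $z_i$ and apply Proposition~\ref{retr}. The retraction sends these points to distinct basis vectors.

Fix a node tuple $(e_1,\dots,e_m)$. We show that its coefficient vanishes in every relation. For an inner vertex $v$ let
\[
I_v=\{i\mid e_i\in E(v),\ X_v\subseteq Z_i\},
\]
so that $|I_v|\le g_v$. Start with a smooth curve of genus $g_v-|I_v|$ with distinct points marked by $E(v)$. For each $i\in I_v$ in turn, glue a copy of $\mathcal E_i$ at $y_i$ to the point currently marked $e_i$, and move this mark to $z_i$. The result $X'_v$ has genus $g_v$. For the other vertices let $X_v'$ be any smooth pointed curve of genus $g_v$. Glue the $X'_v$ according to the graph of $X$, and let $Z_i'$ be the subcurve corresponding to $Z_i$.

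Define $f_i\colon Z'_i\to\mathcal E_i$ as follows.
\begin{itemize}
\item On the copies of $\mathcal E_i$, of which there are at most two, it is the identity.
\item On the components between such a copy and the node $e_i$, and on $X'_v$ if $v$ is a non-inner endpoint of $e_i$, it is constant with value $z_i$.
\item On all other components it is constant with value $y_i$.
\end{itemize}
These prescriptions agree at the nodes. The map $f_i$ sends $e_i$ to $z_i$, and every other node coming from $X_s$ to $y_i$. If the starting component of some $X'_v$ is rational with two special points and $I_v\neq\emptyset$, we contract it. The $f_i$ descend, and all $X'_v$ of stable type are now stable.

By \S\ref{spec}, a relation between node tuples specializes to the same relation in $\CH_0(\prod Z'_i)_\Q$. Push it forward by $\prod f_i$. The only tuple mapping to $(z_1,\dots,z_m)$ is $(e_1,\dots,e_m)$, so its coefficient is zero.
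\end{proof}

\subsection{The Genus Threshold}
The next lemma holds for arbitrary curves.

\begin{lem}\label{reduce}
Suppose that $\varphi^p$ is not injective. Then $p\ge2$. There are a non-empty set $J$ and classes $\xi_\gamma\in\CH^{p-2}(P_J)$, not all zero and indexed by the top cells of $\prod_{i\in J}G_i$, such that the following holds for the model $W^J$.
\begin{enumerate}[(a)]
\item The node tuples of $\prod_{i\in J}X_{i,s}$ are linearly dependent.
\item If $\tau$ is a simplex in $\gamma$ and the node tuples in $Y_{c(\tau)}$ are independent in $\CH_0(Y_{c(\tau)})$, then $\xi_\gamma\prod_{a\in\tau}D_a=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The components of $W_s$ are independent, so $p\ge2$. Let $0\ne\alpha\in\ker\varphi^p$. Choose a cell $c$ of least dimension with $\lambda_c(\alpha)\ne0$, and put $J=J(c)$. For $i\notin J$ choose a point of $X_{c_i}$ which is not a node. These points pull back to Cartier divisors on $W_s$. By (W3) their common intersection is $W^J_s$.

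Intersect the formula of Theorem~\ref{A} with these divisors. A cell $c'$ contributes only if $c'_i=c_i$ for all $i\notin J$ and $\lambda_{c'}(\alpha)\ne0$. Then $J(c')=J$ by minimality, so $c'$ corresponds to a top cell $\gamma$ of $\prod_{i\in J}G_i$. Put $\xi_\gamma=\lambda_{c'}(\alpha)$, viewed on $P_\gamma$. The intersections are transversal by (W3), and we get
\begin{equation}\label{fibres}
\sum_\gamma\xi_\gamma=0\quad\text{in }\CH_*(W^J_s).
\end{equation}

Let $\tau$ be a simplex, and let $\beta$ be a monomial in the $C_w$. Intersect \eqref{fibres} with the divisors $C_w$ for $w\in\tau$; this gives a relation on the stratum of $\tau$. Multiply by $\beta$ and push forward to obtain
\[
\sum_{\gamma\supseteq\tau}\deg(\beta\,C_\tau\,\xi_\gamma)\,[Y_\gamma]=0\quad\text{in }\CH_0(Y_{c(\tau)}).
\]
By (W4), the restrictions of the monomials $\beta$, including $\beta=1$, span $\CH^*(P_\gamma)$. Poincar\'e duality on $P_\gamma$ gives (b). The same argument without $\tau$ gives a non-trivial relation on $\prod_{i\in J}X_{i,s}$, which is (a).
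\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
(i) If $\varphi$ is not injective, Lemma~\ref{reduce}(a) gives a relation on a partial product. Appending fixed nodes in the other factors gives one on $Y$.

For the converse, note that two points in a fibre of $\pi$ are rationally equivalent, since the fibre is a point or some $P_J$. Each $C_w\to Y_w$ is a birational morphism of smooth projective varieties, so it induces an isomorphism on $\CH_0$ \cite[Ex.~16.1.11]{Fu}. Lifting points therefore defines an inverse of $\pi_*\colon\CH_0(W_s)\to\CH_0(Y)$. By Theorem~\ref{A}, $\pi_*\varphi^{d+1}$ maps a basis of $\KC^{d+1}(\Gamma)$ to the node tuples. So these are independent if $\varphi$ is injective.

(ii) Let $v$ be inner of genus $g$, with distinct edges $e=\{v,u\}$ and $e'=\{v,u'\}$. Put $m=p-1$, so that $g<m\le d$, and let $w=(v,\dots,v)$. Consider
\[
\alpha=C_w\prod_{i=1}^m(H_{i,u}-H_{i,u'}).
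\]
Let $c=(e,\dots,e,v,\dots,v)$ have $m$ edges. Then $i_c^*\alpha=C_w\prod_{i\le m}H_{i,u}$. On the model of the $m$-cube this is the pull-back of a point under the birational map $C_w\to Y_w$, so it has degree one. Hence $\alpha$ has infinite order.

The class $\varphi(\alpha)$ is the pull-back to $C_w$ of $z=(e-e')^{\times m}\in\CH_0(X_v^m)$. Since $z$ is symmetric, it is torsion as soon as its image in $\operatorname{Sym}^mX_v$ vanishes \cite[Ex.~1.7.6]{Fu}. The map $\operatorname{Sym}^mX_v\to\operatorname{Pic}^mX_v$ is birationally a projective bundle, so it induces an isomorphism on $\CH_0$. The image of $z$ there is a translate of the Pontryagin power $([e-e']-[0])^{*m}$. By Bloch's theorem \cite{Bl1}, on an abelian variety of dimension $g$ any Pontryagin product of $g+1$ zero-cycles of degree zero vanishes. Thus a non-zero multiple of $\alpha$ lies in $\ker\varphi^p$.

(iii) Suppose that $p\le g+1$ and that $\varphi^p$ is not injective. Take $J$ and a non-zero $\xi=\xi_\gamma$ from Lemma~\ref{reduce}, and put $m=|J|$. Note that $g\ge p-1\ge1$. We derive a contradiction in each of three cases.

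\smallskip\noindent\emph{Case $m\le g$.}
Proposition~\ref{indep} contradicts Lemma~\ref{reduce}(a).

\smallskip\noindent\emph{Case $m=g+1$.}
If a vertex $a$ of $\gamma$ is not of the form $(v,\dots,v)$, no component occurs more than $g$ times in $Y_a$. Then $D_a\xi=0$, by Proposition~\ref{indep} and Lemma~\ref{reduce}(b). If $\gamma$ has two vertices of the form $(v,\dots,v)$, they are $\emptyset$ and $J$. So $D_a\xi=0$ for all $\emptyset\ne a\subsetneq J$ with at most one exception. The exceptional $D_a$ is a combination of the others by \eqref{lin}. Hence every divisor annihilates $\xi$. Since $\xi$ has dimension $m+1-p\ge1$, Poincar\'e duality gives $\xi=0$.

\smallskip\noindent\emph{Case $m\ge g+2$.}
For $\tau=\{a,b\}$ with $a\subsetneq b\subseteq J$, the variety $Y_{c(\tau)}$ is a product of $|a|+|J\setminus b|$ curves. The same two results give
\begin{equation}\label{kill}
D_aD_b\,\xi=0\qquad\text{if }|a|+|J\setminus b|\le g .
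\end{equation}
Here $a=\emptyset$ is allowed. We show that $\xi$ pairs to zero with every stratum $S=P(B_1|\cdots|B_r)$ of the complementary dimension $m-r=p-2$. We have $r\ge3$, and
\[
|B_1|+|B_r|\le m-(r-2)=p\le g+1.
\]
With $b=J\setminus B_r$, the class $[S]$ is a multiple of $D_{B_1}D_b$. So \eqref{kill} settles all strata with $|B_1|+|B_r|\le g$.

Otherwise $|B_1|+|B_r|=g+1$, and $B_2=\{i\}$ is a singleton. Computing $-D_\emptyset=\psi^-$ with this index $i$ gives
\[
-D_\emptyset\cdot[P(B_1\cup B_2|B_3|\cdots|B_r)]=\sum_{\emptyset\ne a\subseteq B_1}\big[P\big(a\,|\,(B_1\cup B_2)\setminus a\,|\,B_3|\cdots|B_r\big)\big].
\]
The left-hand side is a multiple of $D_\emptyset D_b$. It annihilates $\xi$ by \eqref{kill}, because $|B_r|\le g$. The terms with $a\neq B_1$ have already been settled, and the remaining term is $[S]$. So $[S]\xi=0$ for all $S$, and $\xi=0$.
\end{proof}

\section{Computation of the Ranks}\label{ranks}

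Let $\Gamma=G^d$, where $G$ has $n$ vertices, $e$ edges and first Betti number $b=e-n+1$. Let $A_j(t)$ be the Eulerian polynomial, which counts permutations of $j$ letters by descents, with $A_0=1$. By Theorem~\ref{A}, the Hilbert series of $\KC(\Gamma)$ is
\[
n^dt+t^2\sum_{j\ge1}\binom dje^jn^{d-j}A_j(t).
\]
Put $\kappa_j(t)=\sum_{0\le i\le j/2}\big(\binom ji-\binom j{i-1}\big)t^i$ and
\[
\nu(t)=\sum_{j=0}^d\binom dj\Big(e^j\big(n(1+t)-2e\big)^{d-j}A_j(t)-(-b)^j(1+t)^{d-j}\kappa_j(t)\Big).
\]

\begin{thm}
Let $X$ be any curve with dual graph $G$. For $1\le p\le d$, the rank of the intersection pairing $\V^p(W)\times\V^{d+1-p}(W)\to\Z$ is the coefficient of $t^p$ in $\nu(t)$. Moreover
\[
\sum_{p\ge1}\operatorname{rank}\KB^p(\Gamma)\,t^p=\nu(t)+\sum_{0\le l\le d/2}\binom d{2l}\frac{b^{2l}}{l+1}\binom{2l}l\,t^{l+1}(1+t)^{d-2l}.
\]
\end{thm}

\begin{proof}
Both quantities depend only on the ordered graph; for the pairing this is \eqref{kolb}. So we may take for $X$ a projective family over a complex curve with all $X_v$ rational. Then $\KB^p(\Gamma)=\CH^p_{W_s}(W)$ by Theorem~\ref{C}(ii).

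By (W2), $W_s$ is stratified by products of punctured lines. Its cohomology therefore has only even weights, and it is a linear scheme in the sense of Totaro. For such schemes, $\CH_i\otimes\Q$ is the lowest weight part, of weight $-2i$, of the Borel--Moore homology in degree $2i$ \cite[Thm.~3]{To}. So $\KB^p(\Gamma)_\Q$ is the part of weight $2p$ of $H^{2p}_{W_s}(W)$.

We use the Clemens--Schmid exact sequence \cite{Cl} of mixed Hodge structures
\[
H^{r-2}_{\lim}\xrightarrow{N}H^{r-2}_{\lim}(-1)\to H^r_{W_s}(W)\to H^r(W_s)\to H^r_{\lim}\xrightarrow{N}H^r_{\lim}(-1).
\]
The third term has weights $\ge r$ and the fourth has weights $\le r$. So the image $I^r$ of the map between them is pure of weight $r$, and it vanishes for odd $r$. By strictness, $I^{2p}$ is the image of $\KB^p(\Gamma)_\Q$. It embeds in the weight $2p$ quotient of $H^{2p}(W_s)$, which is dual to $\CH_p(W_s)_\Q$. Thus $\dim I^{2p}$ is the rank of the pairing.

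Now take Euler characteristics, recording weight $2i$ by $t^i$. The preimage of $Y_c^\circ$ in $W_s$ is $Y_c^\circ\times P_{J(c)}$, where $P_\emptyset$ is a point. So $H^*(W_s)$ gives
\[
\sum_j\binom dje^j\big(n(1+t)-2e\big)^{d-j}A_j(t).
\]
The limit $H^1$ of the curve is the sum of $b$ copies of the standard representation $V$ of $\mathfrak{sl}_2$, with weights $0$ and $2$. By the Clebsch--Gordan rule, the kernel of $N$ on $V^{\otimes j}$ has weight polynomial $\kappa_j$. By the K\"unneth formula, the kernel of $N$ on $H^*_{\lim}$ gives
\[
\sum_j\binom dj(-b)^j(1+t)^{d-j}\kappa_j(t).
\]
The difference of the two sums is $\sum_p\dim I^{2p}\,t^p$, which therefore equals $\nu(t)$.

Finally, the kernel of $\KB^p(\Gamma)_\Q\to I^{2p}$ is the part of weight $2p$ of $H^{2p-2}_{\lim}(-1)/\operatorname{im}N$. Its dimension is the number of trivial summands of $H^{2p-2}_{\lim}$. The representation $V^{\otimes j}$ has none for odd $j$, and has $\frac1{l+1}\binom{2l}l$ for $j=2l$. This gives the remaining sum.
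\end{proof}

\begin{exa}
Let $G$ be a triangle and $d=3$. The ranks of $\KC(\Gamma)$ in degrees $1$ to $4$ are $27,189,189,27$. These are the ranks of $\V(W)$ if $X$ is generic with all $g_v\ge3$. For any $X$ with residue field $\overline\F_q$, the ranks of $\V(W)$ are $27,111,32,1$. In both cases the pairing has ranks $26,105,26$.
\end{exa}

\appendix
\section{Permutohedral Varieties}\label{app}

We collect standard facts; see \cite{FS,LM}. For a finite set $J\ne\emptyset$, let $P_J$ be the smooth projective toric variety of the braid fan in $\mathbb R^J/\mathbb R(1,\dots,1)$. It has dimension $|J|-1$. It has one toric divisor $D_a$ for each $\emptyset\ne a\subsetneq J$, and such divisors meet exactly when the sets form a chain. Its closed strata are
\[
P(B_1|\cdots|B_r)=\bigcap_{l<r}D_{B_1\cup\dots\cup B_l}\cong P_{B_1}\times\dots\times P_{B_r},
\]
one for each ordered partition of $J$.

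The group $\CH_*(P_J)$ is generated by the strata, and the relations are the divisors of characters on strata \cite[\S1]{FS}. The characters of a stratum are generated by the $x_i/x_j$ with $i,j$ in one block, and $x_i/x_j$ has order $\eps_i(a)-\eps_j(a)$ along $D_a$. In particular
\begin{equation}\label{lin}
\sum_{i\in a,\ j\notin a}D_a=\sum_{j\in a,\ i\notin a}D_a .
\end{equation}
The ring $\CH^*(P_J)$ is generated by the $D_a$ and is free as a group. It satisfies Poincar\'e duality and has Hilbert series $A_{|J|}(t)$.

By \eqref{lin}, the classes $\psi^+=\sum_{a\ni i}D_a$ and $\psi^-=\sum_{a\not\ni i}D_a$, with sums over $\emptyset\ne a\subsetneq J$, do not depend on $i$. We put $D_J=-\psi^+$ and $D_\emptyset=-\psi^-$. This agrees with (W4), because the divisors $H_{i,u}$ are principal near $P_\gamma$. Choosing $i\in a$ and $j\notin a$, and restricting \eqref{lin} to $D_a=P_a\times P_{J\setminus a}$, gives
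\begin{equation}\label{normal}
D_a|_{D_a}=-\psi^+\otimes1-1\otimes\psi^-.
\end{equation}

Projection of fans defines the forgetful map $f\colon P_{J\cup*}\to P_J$. It satisfies
\begin{equation}\label{string}
f_*1=0,\qquad f_*(\psi^\pm)^n=(\psi^\pm)^{n-1}\quad(n\ge1).
\end{equation}
Indeed, $f^*D_a=D_a+D_{a\cup*}$. Hence $\psi^+=f^*\psi^++\Sigma$, where $\Sigma=P(J|*)$ is a section of $f$. Computing $\psi^+$ with the index $*$ shows that $\psi^+\Sigma=0$. So $(\psi^+)^n=\psi^+(f^*\psi^+)^{n-1}$, and the projection formula applies. The symmetry which replaces each set by its complement gives the case of $\psi^-$.

\begin{thebibliography}{99}
\bibitem{Am} O.~Amini, \emph{The combinatorial Chow ring of products of graphs}, arXiv:1610.05979.
\bibitem{BS} Y.~Bae, J.~Schmitt, \emph{Chow rings of stacks of prestable curves II}, arXiv:2107.09192.
\bibitem{Bl1} S.~Bloch, \emph{Some elementary theorems about algebraic cycles on Abelian varieties}, Invent. Math. 37 (1976).
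\bibitem{Bl2} S.~Bloch, \emph{The moving lemma for higher Chow groups}, J. Algebraic Geom. 3 (1994).
\bibitem{Cl} C.~H.~Clemens, \emph{Degeneration of K\"ahler manifolds}, Duke Math. J. 44 (1977).
\bibitem{De} P.~Deligne, \emph{La conjecture de Weil I}, Publ. Math. IH\'ES 43 (1974).
\bibitem{DM} P.~Deligne, D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969).
\bibitem{Es} H.~Esnault, \emph{Varieties over a finite field with trivial Chow group of 0-cycles have a rational point}, Invent. Math. 151 (2003).
\bibitem{Fu} W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem{FS} W.~Fulton, B.~Sturmfels, \emph{Intersection theory on toric varieties}, Topology 36 (1997).
\bibitem{GS} B.~Gross, C.~Schoen, \emph{The modified diagonal cycle on the triple product of a pointed curve}, Ann. Inst. Fourier 45 (1995).
\bibitem{dJ} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).
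\bibitem{Ke} M.~Kerr, \emph{Exterior products of 0-cycles}, arXiv:math/0504085.
\bibitem{Kn} F.~Knudsen, \emph{The projectivity of the moduli space of stable curves II}, Math. Scand. 52 (1983).
\bibitem{Ko} J.~Kolb, \emph{A simplicial calculus for local intersection numbers at nonarchimedian places on products of semi-stable curves}, arXiv:1404.1623.
\bibitem{LM} A.~Losev, Yu.~Manin, \emph{New moduli spaces of pointed curves and pencils of flat connections}, Michigan Math. J. 48 (2000).
\bibitem{MVW} C.~Mazza, V.~Voevodsky, C.~Weibel, \emph{Lecture Notes on Motivic Cohomology}, AMS, 2006.
\bibitem{Mi} L.~Miller, \emph{Curves with invertible Hasse--Witt matrix}, Math. Ann. 197 (1972).
\bibitem{To} B.~Totaro, \emph{Chow groups, Chow cohomology, and linear varieties}, Forum Math. Sigma (2014).
\bibitem{Vv} V.~Voevodsky, \emph{A nilpotence theorem for cycles algebraically equivalent to zero}, Internat. Math. Res. Notices (1995).
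\bibitem{Vo} C.~Voisin, \emph{Remarks on zero-cycles of self-products of varieties}, in: Moduli of Vector Bundles, Dekker, 1996.
\bibitem{Zh} S.-W.~Zhang, \emph{Gross--Schoen cycles and dualising sheaves}, Invent. Math. 179 (2010).
\bibitem{zero} \emph{A nonvanishing zero-cycle on the $n$-fold product of a very general curve}, arXiv:2612.34303.
\end{thebibliography}
\end{document}
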